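\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA*}{Theorem A}
\newtheorem*{thmB*}{Theorem B}
\newtheorem*{thmC*}{Theorem C}
\newtheorem*{thmD*}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\card}{card}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Zpos{\ZZ_{>0}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Separativity of regular algebras over large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

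\begin{abstract}
Let $R$ be a von Neumann regular algebra over an uncountable field $K$, and suppose that $R$ has fewer than $\card K$ isomorphism classes of finitely generated projective modules. It is proved that $R$ is separative unless it has a family of purely infinite simple subfactors ordered like the rational numbers. In particular, $R$ is separative if it is simple, if it has only countably many ideals, or if all of its factor rings are directly finite. Further, $R$ is strongly separative exactly when it has no purely infinite simple subfactor. New obstructions to the Realization Problem over uncountable fields follow.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with direct sum cancellation over a (von Neumann) regular ring $R$. The isomorphism classes of finitely generated projective $R$-modules form a conical refinement monoid $V(R)$, and $R$ is called \emph{separative} if $2x=x+y=2y$ forces $x=y$ in $V(R)$. Ara, Goodearl, O'Meara and Pardo \cite{AGOP} showed that this condition settles several of the cancellation problems in Goodearl's book \cite{Goo}. Two questions have guided the subject since then.
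\begin{itemize}
\item \emph{The Separativity Problem} asks whether all regular rings are separative.
\item \emph{The Realization Problem} asks whether each countable conical refinement monoid with an order-unit occurs as $V(R)$ for a regular ring $R$.
\end{itemize}
Some monoids of this kind are not separative, so at least one of the answers is negative. This conflict is discussed in \cite[Problems 8.4]{AGNOPP}, where a theory of stable rank in monoids is used to produce test cases.

The two problems meet on the regular rings with $V(R)$ countable. We study this class for algebras over uncountable fields such as $\CC$, and show that separativity holds there, with the possible exception of one configuration of ideals.

The closest earlier result is due to Goodearl and Menal \cite[Theorem 2.2]{GM}: a regular algebra over an uncountable field is unit-regular if it has no uncountable independent family of nonzero right or left ideals. Extending an observation of Wehrung, Goodearl deduced that a non-cancellative monoid with a faithful state is not realizable over an uncountable field \cite[Proposition 4.1]{Ara}. Over countable fields such monoids can be realizable \cite{CL, Ara, AG}. These results say nothing about algebras that do contain uncountable independent families. Such algebras are plentiful even when $V(R)$ is countable, since all finitely generated conical refinement monoids, and many others, are realizable over every field \cite{ABP, ABCPV}.

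We keep the idea of Goodearl and Menal, which is to perturb a map by a well chosen scalar. In general this leaves an error term, uncountably many copies of which lie in the module being cancelled. In the earlier work the hypotheses make the error zero. The new step here is to absorb it.

We do not solve either problem for arbitrary regular rings. Our method gives nothing over countable fields, and we have not been able to decide whether the exception in Theorem C is needed.

\subsection{Contents}
In Theorems A--D, $R$ is a regular algebra over an uncountable field $K$, and $\card V(R)<\card K$.

Section \ref{deep} develops the counting arguments. Scalars are brought in in Section \ref{scalars}, which also settles the simple case.

\begin{thmA*}
{\rm(Theorem \ref{dichotomy})}
Each simple subfactor of $R$ is unit-regular or purely infinite.
\end{thmA*}

It is known that direct finiteness passes to matrix rings in the presence of separativity \cite{AGOP}. In Section \ref{criterion} we prove a converse. It reduces the Separativity Problem for these algebras to the first problem in the list of \cite{Goo}.

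\begin{thmB*}
{\rm(Theorem \ref{equiv})}
The algebra $R$ is separative if and only if, over each factor ring of $R$, finite direct powers of directly finite, finitely generated projective modules are directly finite.
\end{thmB*}

The main results are in Section \ref{subfactors}.

\begin{thmC*}
{\rm(Theorem \ref{main}, Corollary \ref{cases})}
If $R$ is not separative, then it has ideals $I_q\subset J_q$, for $q\in\QQ$, such that each $J_q/I_q$ is purely infinite simple and $J_p\subseteq I_q$ whenever $p<q$. Hence $R$ is separative in each of the following cases:

{\rm(1)} All factor rings of $R$ are directly finite.

{\rm(2)} $R$ has fewer than $2^{\aleph_0}$ ideals.

{\rm(3)} $R$ has the ascending or the descending chain condition on ideals.
\end{thmC*}

\begin{thmD*}
{\rm(Theorem \ref{strong})}
The algebra $R$ is strongly separative if and only if it has no purely infinite simple subfactor, if and only if all of its corners have finite stable rank. When this happens, all of its corners have stable rank at most $2$.
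\end{thmD*}

Section \ref{realization} applies these theorems to the Realization Problem, and explains why regularity cannot be weakened to the exchange property.

\subsection{Terminology and notation}
Monoids are commutative and additive, and $\le$ is the algebraic preorder. We write $\gen{x}$ for the o-ideal generated by $x$; it consists of the elements lying below some multiple of $x$. If $I$ is an o-ideal of $M$, then $x\le y$ holds \emph{modulo $I$}, that is, in $M/I$, exactly when $x\le y+j$ for some $j\in I$.

An element $x$ of a conical monoid is
\begin{itemize}
\item \emph{cancellative} if $x+u=x+v$ implies $u=v$;
\item \emph{directly finite} if $x+t=x$ implies $t=0$;
\item \emph{properly infinite} if $2x\le x$ (we allow $x=0$);
\item \emph{anomalous} if some positive multiple of $x$ is properly infinite but $x$ itself is not.
\end{itemize}
The last term is introduced only for use in this paper. A monoid is \emph{strongly separative} if $2x=x+y$ implies $x=y$. We need the following known criteria; see \cite[Lemma 2.1 and p.~126]{AGOP} or \cite[Lemmas 1.1, 1.2]{AGNOPP}.

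\begin{lemma}\label{known}
Let $M$ be a refinement monoid.

{\rm(a)} If $M$ is separative, then $z+u=z+v$ with $z\in\gen{u}\cap\gen{v}$ implies $u=v$.

{\rm(b)} If $2c+x=2c+y$ always implies $c+x=c+y$, then $M$ is separative.

{\rm(c)} If $M$ is strongly separative, then $z+u=z+v$ with $z\in\gen{u}$ implies $u=v$.
\end{lemma}

\begin{lemma}\label{easy}
Let $M$ be a conical refinement monoid.

{\rm(a)} If $c=p+q=p'+q'$, then $c=r+s$ with $r\le p,p'$ and $q,q'\le s\le q+q'$.

{\rm(b)} If $x$ is properly infinite, then $y\le x$ for all $y\in\gen{x}$.

{\rm(c)} If $0\ne x\le c$ and $x$ is properly infinite, then $c$ is not directly finite.

{\rm(d)} An anomalous element is not cancellative.
\end{lemma}

\begin{proof}
(a) Refine the equation. Let $r$ be the entry common to $p$ and $p'$, and let $s$ be the sum of the other three entries.

(b) By induction, $nx\le x$ for all $n$.

(c) If $x=2x+e$, then $c=c+(x+e)$, and $x+e\ne0$.

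(d) Multiples of a cancellative element are cancellative, hence directly finite. By (c), a nonzero properly infinite element is not directly finite.
\end{proof}

Rings are unital. By a \emph{module} over a regular ring $R$ we mean a finitely generated projective right module, and \emph{submodules} are finitely generated. All submodules are direct summands, and the submodules of a module are closed under finite sums, finite intersections, images and preimages \cite[Theorem 1.11, Lemmas 2.1, 2.2]{Goo}. The class of a module $A$ in $V(R)$ is written $[A]$. The monoid $V(R)$ has refinement \cite[Theorem 2.8]{Goo}.

The ideals of $R$ correspond bijectively to the o-ideals of $V(R)$ \cite[Proposition 7.3]{GW}. We use the same letter for both, so that $V(R/I)\cong V(R)/I$ \cite[Proposition 1.4]{AGOP}. A \emph{simple subfactor} of $R$ is a quotient $J/I$, where $I\subsetneq J$ are ideals with no ideal strictly between them. It determines a minimal nonzero o-ideal $S$ of $V(R/I)$. The subfactor is \emph{unit-regular} if $S$ is cancellative, and \emph{purely infinite} if all elements of $S$ are properly infinite. This agrees with the usual terminology; see \cite[Theorem 4.5]{Goo} and \cite{AGP}.

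\medskip
\noindent\textbf{Standing hypothesis.} In Sections \ref{deep}--\ref{subfactors}, $R$ is a regular algebra over a field $K$, we set $M:=V(R)$, and $\kappa$ is an infinite cardinal such that
$$
\card M\le\kappa<\card K.
$$
This hypothesis passes to all factor rings of $R$, with the same $\kappa$.

\section{Deep summands}\label{deep}

The errors that we must absorb are small in the following strong sense.

\begin{definition}
Let $z\in M$ and $a=[A]\in M$. We say that $z$ is \emph{deep} in $a$, and write $z\lll a$, if $A$ has an independent family of submodules $(Z_i)_{i\in\Lambda}$ with $\card\Lambda=\kappa^+$ and $[Z_i]=z$ for all $i$. In particular, $0\lll a$.
\end{definition}

\begin{lemma}\label{basic}
Let $a=[A]\in M$.

{\rm(a)} If $z'\le z\lll a\le a'$, then $z'\lll a'$.

{\rm(b)} If $z\lll a$, then $j\le a$ for every $j\in\gen{z}$.

{\rm(c)} Let $\alpha\in\End_R(A)$. Then $[\ker(\alpha+\lambda)]\lll a$ for all but at most $\kappa$ scalars $\lambda\in K$.
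\end{lemma}

\begin{proof}
Part (a) is clear. For (b), note that $nz\le a$ for all $n$.

(c) The submodules $\ker(\alpha+\lambda)$ are eigenspaces of the $K$-linear map $\alpha$, so they are independent. Thus a class that is not deep in $a$ equals $[\ker(\alpha+\lambda)]$ for at most $\kappa$ values of $\lambda$. There are at most $\kappa$ classes.
\end{proof}

In any refinement monoid, an inequality $2mz\le a+b$ yields a decomposition $z=z_1+z_2$ with $mz_1\le a$ and $mz_2\le b$; this follows from Wehrung's \cite[Lemma 1.9]{Winj}. In the next proposition, the \emph{same} $z_1$ has all of its multiples below $a$. This is what lets us choose the required multiple of $z_1$ after $z_1$ has been found.

\begin{proposition}\label{split}
Let $z\lll a+b$ in $M$, and let $m\in\Zpos$. Then $z=z_1+z_2$ for some $z_1,z_2\in M$ with $z_1\lll a$ and $mz_2\le b$.
\end{proposition}

\begin{proof}
Write $a=[A]$ and $b=[B]$, and let $\pi:A\oplus B\to B$ be the projection. Let $(Z_i)_{i\in\Lambda_0}$ be an independent family of $\kappa^+$ submodules of $A\oplus B$, all of class $z$. For finite $F\subset\Lambda_0$ and $i\in\Lambda_0\setminus F$, set
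$$
Z_F:=\sum_{k\in F}Z_k\,,\qquad N(F,i):=Z_i\cap\pi^{-1}(\pi Z_F),\qquad D(F,i):=Z_i/N(F,i).
$$
Then $z=[N(F,i)]+[D(F,i)]$, and
\begin{equation}\label{layer}
D(F,i)\cong\pi Z_{F\cup\{i\}}/\pi Z_F\,.
\end{equation}

We claim that, for fixed $F$, the module $A$ contains independent copies of the modules $N(F,i)$, for $i\notin F$. By projectivity there are maps $\phi_i:N(F,i)\to Z_F$ such that $\pi\phi_i(x)=\pi(x)$ for all $x\in N(F,i)$. Thus $x\mapsto x-\phi_i(x)$ maps $N(F,i)$ into $A$. If a finite sum $\sum_i(x_i-\phi_i(x_i))$ is zero, then $\sum_ix_i\in Z_F$, and independence forces all $x_i=0$. The claim follows.

Starting from $F_0:=\varnothing$, make the following choices for $j=0,\dots,m-1$. Since $\card(M\times M)\le\kappa$, there is a set $\Lambda_{j+1}\subseteq\Lambda_j\setminus F_j$ of cardinality $\kappa^+$ on which the function
$$
i\longmapsto\bigl([N(F_j,i)],\,[D(F_j,i)]\bigr)
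$$
is constant. Call its value $(n_j,d_j)$. Choose $i_j\in\Lambda_{j+1}$, and set $F_{j+1}:=F_j\cup\{i_j\}$.

Put $z_1:=n_{m-1}$ and $z_2:=d_{m-1}$. Then $z=z_1+z_2$, and $z_1\lll a$ by the claim. For $i\in\Lambda_m$ and $j<m$ we have $N(F_j,i)\subseteq N(F_{m-1},i)$, whence $z_2\le d_j$. Finally, \eqref{layer} gives
$$
mz_2\le d_0+\dots+d_{m-1}=[\pi Z_{F_m}]\le b. \qedhere
$$
\end{proof}

\section{Cancellation by scalars}\label{scalars}

We begin with the case in which there is no error term. The proof is a version of the argument of Goodearl and Menal \cite{GM}.

\begin{lemma}\label{noerror}
If $c\in M$ is directly finite and no nonzero element is deep in $c$, then $c$ is cancellative.
\end{lemma}

\begin{proof}
Write $c=[C]$, and suppose that $c+x=c+y$. There is a module $W$ with maps $f_1,f_2:C\to W$ and $p_1,p_2:W\to C$ such that $p_1f_1=p_2f_2=1$, while $[\ker p_1]=x$ and $[\ker p_2]=y$. For $\lambda\in K^\times$, set $h:=f_1+\lambda f_2$, so that
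$$
p_1h=\lambda(p_1f_2+\lambda^{-1})\qquad\text{and}\qquad p_2h=p_2f_1+\lambda.
$$
Since $\card K>\kappa$, Lemma \ref{basic}(c) lets us choose $\lambda$ so that both of these maps are injective. They are then bijective, because $c$ is directly finite. Therefore $hC$ is a complement of both $\ker p_1$ and $\ker p_2$, and so $x=y$.
\end{proof}

\begin{theorem}\label{dichotomy}
Each simple subfactor of $R$ is unit-regular or purely infinite.
\end{theorem}

\begin{proof}
After passing to a factor ring, we may assume that the subfactor corresponds to a minimal nonzero o-ideal $S$ of $M$. Suppose that some $c\in S$ is not properly infinite.

If a nonzero $t$ had all of its multiples below $c$, then $t\in S$, so $c\le nt$ for some $n$, and $2c\le2nt\le c$. Thus there is no such $t$. In particular, $c$ is directly finite and no nonzero element is deep in $c$. By Lemma \ref{noerror}, $c$ is cancellative. Every element of $S$ lies below a multiple of $c$, and is therefore cancellative too.
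\end{proof}

In general, a similar perturbation replaces the summand to be cancelled by two deep ones.

\begin{proposition}\label{error}
Suppose that $c+u=c+v$ in $M$, where $c\le u$ and $c\le v$. Then there are $z,z'\lll c$ such that $z+z'+u=z+z'+v$.
\end{proposition}

\begin{proof}
Write $c=[C]$. There is a module $W=C_1\oplus U=C_2\oplus V$ with $C_1\cong C_2\cong C$, $[U]=u$ and $[V]=v$. Choose embeddings $f:C\to U$ and $g:C\to V$. They split, so there are maps $p,q:W\to C$ with
$$
pf=qg=1\qquad\text{and}\qquad pC_1=qC_2=0.
$$
For $\lambda\in K^\times$, set $h:=f+\lambda g$. Then
$$
Z:=h^{-1}(C_1)\subseteq\ker(pg+\lambda^{-1})\qquad\text{and}\qquad Z':=h^{-1}(C_2)\subseteq\ker(qf+\lambda).
$$
By Lemma \ref{basic}(a),(c), we can choose $\lambda$ so that $z:=[Z]$ and $z':=[Z']$ are both deep in $c$.

Set $E:=Z+Z'$, and write $C=C_0\oplus E$. The map $h$ is injective on $C_0$, and $D:=hC_0$ has zero intersection with each of $C_1$ and $C_2$. For $k=1,2$, write $C_k=C_k'\oplus E_k$ with $C_k'\cong C_0$ and $E_k\cong E$. Then $W=C_k'\oplus D\oplus Y_k$ for some $Y_k$, and
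$$
W/C_k'\cong D\oplus Y_k\cong C_k'\oplus Y_k\cong W/D.
$$
It follows that $E\oplus U\cong W/C_1'\cong W/C_2'\cong E\oplus V$. Since $[E]\le z+z'$, we are done.
\end{proof}

\section{A criterion for separativity}\label{criterion}

We now show that anomalous elements are the only obstacle to cancelling a deep summand. Roughly, one part of the summand fits into a common summand of the two sides, while the rest is properly infinite and can be absorbed.

\begin{proposition}\label{absorb}
Suppose that $z+u=z+v$ in $M$, where $z\lll u$ and $z\le v$. Then either $u=v$, or $z$ is anomalous modulo some o-ideal.
\end{proposition}

\begin{proof}
We first find $a,w,w'\in M$ such that
\begin{equation}\label{local}
u=a+w,\quad v=a+w',\quad z+w=z+w',\quad z\le w\le3z,\quad z\le w'.
\end{equation}
Refine $z+u=z+v$ to get
$$
z=r+w_0=r+w_0'\,,\qquad u=a_0+w_0\,,\qquad v=a_0+w_0'\,.
$$
Then $z+w_0=r+w_0'+w_0=z+w_0'$, and $w_0\le z$. Since $z\le a_0+w_0$ and $z\le a_0+w_0'$, refinement provides $q,q'$, each lying below both $a_0$ and $z$, with $z\le q+w_0$ and $z\le q'+w_0'$. By Lemma \ref{easy}(a), $a_0=a+s$ with $q,q'\le s\le q+q'\le2z$. Now \eqref{local} holds with $w:=w_0+s$ and $w':=w_0'+s$.

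Apply Proposition \ref{split} to $z\lll a+w$. This gives $z=z_1+z_2$ with
$$
z_1\lll a\qquad\text{and}\qquad 6z_2\le w\le3z.
$$
Thus $3z$ is properly infinite modulo $\gen{z_1}$. If $z$ is not anomalous modulo $\gen{z_1}$, there are $e\in M$ and $j\in\gen{z_1}$ such that $z+j=2z+e$. As $z$ is a summand of both $w$ and $w'$, we obtain
$$
w+j=w+z+e=w'+z+e=w'+j.
$$
By Lemma \ref{basic}(b), $j\le a$. Therefore $u=a+w=a+w'=v$.
\end{proof}

The next lemma puts an anomalous element into a convenient position.

\begin{lemma}\label{zorn}
Let $I\subseteq J$ be o-ideals of $M$, and let $c\in J$ be anomalous modulo $I$. There is an o-ideal $I'$, with $I\subseteq I'\subseteq J$, such that the image $\bar c$ of $c$ in $M/I'$ has the following properties:

{\rm(a)} $\bar c$ is anomalous.

{\rm(b)} $\bar c$ is properly infinite modulo $\gen{t}$, for each nonzero $t\le\bar c$.

{\rm(c)} $\bar c$ is directly finite.
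\end{lemma}

\begin{proof}
Consider the o-ideals between $I$ and $J$ modulo which $c$ is not properly infinite. They are closed under unions of chains, because an inequality $2c\le c+j$ involves only one element $j$. Let $I'$ be a maximal one. Then (a) is clear, and (b) follows from maximality. If $\bar c+t=\bar c$ with $t\ne0$, then (b) gives $2\bar c\le\bar c+nt=\bar c$ for some $n$, contradicting (a).
\end{proof}

\begin{theorem}\label{equiv}
The following conditions are equivalent:

{\rm(a)} $R$ is separative.

{\rm(b)} For each ideal $I$, all multiples of a directly finite element of $V(R/I)$ are directly finite.

{\rm(c)} No element of $M$ is anomalous modulo any o-ideal.
\end{theorem}

\begin{proof}
(a)$\Longrightarrow$(b): This is standard. Let $x$ be directly finite modulo $I$, and suppose that $nx+t+i=nx+j$ with $n\in\Zpos$ and $i,j\in I$. Lemma \ref{known}(a) yields $x+t+i=x+j$, whence $t\in I$.

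(b)$\Longrightarrow$(c): Otherwise, Lemma \ref{zorn} provides an element of some $V(R/I')$ which is anomalous and directly finite. One of its multiples is nonzero and properly infinite. In view of Lemma \ref{easy}(c), this contradicts (b).

(c)$\Longrightarrow$(a): Suppose that $2c+x=2c+y$, and set $u:=c+x$ and $v:=c+y$. By Proposition \ref{error}, there are $z,z'\lll c$ with
$$
z+(z'+u)=z+(z'+v).
$$
Both $z$ and $z'$ are deep in any element lying above $u$ or $v$. So Proposition \ref{absorb} applies twice, giving first $z'+u=z'+v$ and then $u=v$. By Lemma \ref{known}(b), $M$ is separative.
\end{proof}

\section{Purely infinite subfactors}\label{subfactors}

It remains to locate the anomalous elements. Call a pair $(I,J)$ of o-ideals \emph{anomalous} if $I\subseteq J$ and some element of $J$ is anomalous modulo $I$. We show that each such pair encloses a purely infinite simple subfactor, and also encloses three successive anomalous pairs.

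\begin{lemma}\label{findpi}
Let $I\subseteq J$ be o-ideals, and suppose that some $x\in J\setminus I$ is properly infinite modulo $I$. Then there is a purely infinite simple subfactor $J'/I'$ with $I\subseteq I'\subset J'\subseteq J$. In particular, this holds when $(I,J)$ is anomalous.
\end{lemma}

\begin{proof}
Let $J'$ be the o-ideal generated by $I$ and $x$. Choose $I'$ maximal among the o-ideals between $I$ and $J'$ that do not contain $x$. Then $J'/I'$ is a simple subfactor. The image of $x$ in it is nonzero and properly infinite, hence not cancellative. By Theorem \ref{dichotomy}, $J'/I'$ is purely infinite.
\end{proof}

\begin{lemma}\label{descend}
Let $t\lll c$ in $M$, and suppose that $c$ is properly infinite modulo $\gen{t}$ but is not properly infinite. Then $t$ is anomalous modulo $\gen{t_1}$ for some $t_1\le t$.
\end{lemma}

\begin{proof}
Write $c=t+c'$. Modulo $\gen{t}$ we have $3c\le c=c'$, and so $3c\le c'+j$ for some $j\in\gen{t}$. By refinement, there are decompositions $c=p_k+q_k$, for $k=1,2,3$, with $p_1+p_2+p_3\le c'$ and all $q_k\in\gen{t}$. Two applications of Lemma \ref{easy}(a) give $c=c_0+w$, where $c_0\le p_1,p_2,p_3$ and $w\in\gen{t}$. Thus
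$$
t+3c_0\le c\qquad\text{and}\qquad w\le nt\quad\text{for some }n\in\Zpos\,.
$$

Apply Proposition \ref{split} to $t\lll c_0+w$. This gives $t=t_1+t_2$ with
$$
t_1\lll c_0\qquad\text{and}\qquad 2nt_2\le w\le nt.
$$
Hence $nt$ is properly infinite modulo $\gen{t_1}$. Suppose that $t$ is also properly infinite modulo $\gen{t_1}$. By Lemma \ref{easy}(b), $2w\le t+j'$ for some $j'\in\gen{t_1}$, and $j'\le c_0$ by Lemma \ref{basic}(b). But then
$$
2c=2c_0+2w\le3c_0+t\le c,
$$
contrary to our hypothesis. Therefore $t$ is anomalous modulo $\gen{t_1}$.
\end{proof}

\begin{proposition}\label{three}
If $(I,J)$ is an anomalous pair, there are o-ideals
$$
I\subseteq H_3\subset H_2\subset H_1\subset H_0\subseteq J
$$
such that the pairs $(H_3,H_2)$, $(H_2,H_1)$ and $(H_1,H_0)$ are all anomalous.
\end{proposition}

\begin{proof}
By Lemma \ref{zorn}, we may pass to a factor ring and assume that $I=0$, and that $J$ contains an anomalous, directly finite element $c$ which is properly infinite modulo $\gen{t}$ whenever $0\ne t\le c$. Since $c$ is not cancellative (Lemma \ref{easy}(d)), Lemma \ref{noerror} provides a nonzero $t_0\lll c$.

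Given a nonzero $t_k\lll c$, Lemma \ref{descend} yields $t_{k+1}\le t_k$ such that $t_k$ is anomalous modulo $\gen{t_{k+1}}$. Note that $t_{k+1}\lll c$. If $t_{k+1}=0$, then some positive multiple of $t_k$ is properly infinite. That multiple is nonzero and lies below $c$, which is impossible by Lemma \ref{easy}(c). Hence $t_{k+1}\ne0$, and the process continues. Take $H_k:=\gen{t_k}$ for $k=0,1,2,3$.
\end{proof}

\begin{theorem}\label{main}
If $R$ is not separative, there are ideals $I_q\subset J_q$ of $R$, for $q\in\QQ$, such that each $J_q/I_q$ is a purely infinite simple subfactor and $J_p\subseteq I_q$ whenever $p<q$.
\end{theorem}

\begin{proof}
As an ordered set, $\QQ$ is isomorphic to the set of dyadic rationals in $(0,1)$, so we use the latter as our index set.

By Theorem \ref{equiv}, there is an anomalous pair. Attach it to the interval $(0,1)$. Suppose that an anomalous pair has been attached to a dyadic interval with midpoint $q$, and apply Proposition \ref{three} to it. By Lemma \ref{findpi}, there is a purely infinite simple subfactor $J_q/I_q$ with $H_2\subseteq I_q\subset J_q\subseteq H_1$. Attach $(H_3,H_2)$ to the left half of the interval and $(H_1,H_0)$ to the right half, and continue.

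This defines $I_q$ and $J_q$ for all $q$. All ideals chosen for points of an interval lie between the two members of the pair attached to it. Consequently, $J_p\subseteq I_q$ for $p<q$.
\end{proof}

\begin{corollary}\label{cases}
The algebra $R$ is separative in each of the following cases:

{\rm(a)} All factor rings of $R$ are directly finite.

{\rm(b)} $R$ has fewer than $2^{\aleph_0}$ ideals.

{\rm(c)} $R$ has the ascending or the descending chain condition on ideals.
\end{corollary}

\begin{proof}
Suppose that $R$ is not separative, and take the ideals of Theorem \ref{main}. The $J_q$ form a chain of type $\QQ$, so (c) fails. The ideals $\bigcup_{q<r}J_q$ are distinct for distinct real numbers $r$, so (b) fails. Finally, a nonzero element of $J_q/I_q$ generates a right ideal of $R/I_q$ whose class is nonzero and properly infinite. By Lemma \ref{easy}(c), $R/I_q$ is not directly finite, so (a) fails.
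\end{proof}

In all of these cases, the known consequences of separativity become available. The stable rank of $R$ is $1$, $2$ or $\infty$ \cite[Theorem 3.3]{AGOP}, square matrices over $R$ can be diagonalized by invertible row and column transformations \cite{AGOPdiag}, and the units of $R$ map onto $K_1(R)$ \cite{AGOR}. In case (a), Theorem \ref{equiv} shows that all factor rings of $R$ are stably finite.

For strong separativity, we have a complete answer. We use the stable rank $\sr_M$ of monoid elements, together with the equality $\sr(\End_R(A))=\sr_M([A])$ of \cite[Theorem 3.2]{AGOP}.

\begin{theorem}\label{strong}
The following conditions are equivalent:

{\rm(a)} $R$ is strongly separative.

{\rm(b)} $\sr(\End_R(A))\le2$ for all modules $A$.

{\rm(c)} $\sr(eRe)<\infty$ for all idempotents $e\in R$.

{\rm(d)} $R$ has no purely infinite simple subfactor.
\end{theorem}

\begin{proof}
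(a)$\Longrightarrow$(b) holds by \cite[Proposition 2.8(c),(d)]{AGNOPP}, and (b)$\Longrightarrow$(c) is clear.

(c)$\Longrightarrow$(d): Suppose that $J/I$ is purely infinite simple, and choose an idempotent $e\in J\setminus I$. The image of $[eR]$ in $M/I$ is nonzero and properly infinite, so it has infinite stable rank \cite[Lemma 2.10]{AGNOPP}. Stable rank does not increase on passing to $M/I$ \cite[Lemma 3.1]{AGNOPP}. Therefore $\sr(eRe)=\infty$.

(d)$\Longrightarrow$(a): By Theorem \ref{main}, $M$ is separative. Suppose that $2x=x+y$. Then $x$ is properly infinite modulo $\gen{y}$, and so Lemma \ref{findpi} and (d) force $x\in\gen{y}$. Now Lemma \ref{known}(a) yields $x=y$.
\end{proof}

\section{Realization over uncountable fields}\label{realization}

The hypotheses and conclusions of the previous sections can all be read off from $V(R)$. They therefore restrict the monoids that can be realized.

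\begin{corollary}\label{real}
Let $M$ be a countable monoid that is isomorphic to $V(R)$ for some regular algebra $R$ over an uncountable field.

{\rm(a)} If $M$ is simple, then either $M$ is cancellative or all of its elements are properly infinite.

{\rm(b)} If $M$ has only countably many o-ideals, then $M$ is separative.

{\rm(c)} If all elements of $M$ have finite stable rank, then $M$ is strongly separative, and all of its elements have stable rank at most $2$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{dichotomy}, Corollary \ref{cases} and Theorem \ref{strong}, with $\kappa=\aleph_0$.
\end{proof}

It is shown in \cite[Theorems 6.4, 7.9]{AGNOPP} that the stable ranks of the nonzero elements of a simple conical refinement monoid fill out one of the sets $\{1\}$, $\{\infty\}$, $\ZZ_{\ge2}$, and that each set occurs. By Corollary \ref{real}(c), the third never occurs for a countable monoid realized over an uncountable field. The second case also contains non-realizable monoids, and these escape the test of \cite[Proposition 4.1]{Ara}.

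\begin{example}
Let $N:=\{0,x,2x\}$, with $3x=2x$. This monoid is simple and conical. By \cite[Corollary 2.7]{Wembed}, it embeds in a simple conical refinement monoid. Inside the latter, $N$ is contained in a countable simple refinement submonoid $M$, as in the proof of \cite[Corollary 7.10]{AGNOPP}.

The monoid $M$ has no states at all, since $x$ is an order-unit and $2x=3x$. Every nonzero element of $M$ has a nonzero properly infinite multiple, so it has infinite stable rank by \cite[Theorem 2.4, Lemma 2.10]{AGNOPP}. Moreover, $M$ is not separative, because $x+x=x+2x=2x+2x$ while $x\ne2x$. By Corollary \ref{real}(b), $M$ is not realizable by a regular algebra over any uncountable field.
\end{example}

\begin{remark}
Our theorems do not extend to exchange algebras. A separable unital C*-algebra $A$ of real rank zero is an exchange algebra over $\CC$ \cite[Theorem 7.2]{AGOP}, and $V(A)$ is countable. A simple, stably finite algebra of this kind with stable rank two is constructed in \cite{RRa}. A simple one with a nonzero finite projection whose double is properly infinite is constructed in \cite{RRb}. The monoids of these two algebras violate Corollary \ref{real}(a). Thus they are realized by exchange algebras over $\CC$, but by no regular algebra over $\CC$.
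\end{remark}

We close with the case that our argument leaves open.

\begin{problem}
Let $R$ be a regular algebra over an uncountable field $K$, with $\card V(R)<\card K$. Is $R$ separative without any assumption on its ideals? By Theorem \ref{equiv}, it would suffice to show that an element $c\in V(R)$ is properly infinite whenever some positive multiple of $c$ is, for all such $R$.
\end{problem}

\end{document}
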